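# Artificial compressibility and the local energy inequality: arbitrary domains and finite-energy data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study whether the hyperbolic artificial compressibility method produces suitable weak solutions of the three-dimensional Navier–Stokes equations, assuming only that the initial energy is bounded. With a grad-div term of logarithmic size, we prove the local energy inequality in every open set and for all boundary conditions. In $\mathbb R^3$ the grad-div coefficient may grow arbitrarily slowly, and for the rotational form of the nonlinearity it may be zero. For Temam's unmodified scheme in $\mathbb R^3$, we show that the key estimates of the existing proof of suitability are false, and we prove the local energy inequality outside a countable set of instants.

## 1. Introduction

### 1.1 Setting

We consider the artificial compressibility approximation of Chorin and Temam [Ch, Te] in the form

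$$\partial_tu-\Delta u-\gamma\nabla\operatorname{div}u+B(u)+\nabla p=0,\qquad \varepsilon\partial_tp+\operatorname{div}u=0,\tag{1}$$

$$B(u)=(\operatorname{curl}u)\times u+\kappa\big(\nabla|u|^2+u\operatorname{div}u\big).$$

Here $\kappa\in\mathbb R$ is fixed and $\gamma=\gamma_\varepsilon\ge0$. *Temam's scheme* is $\kappa=\frac12$, $\gamma=0$, so that $B(u)=u\cdot\nabla u+\frac12u\operatorname{div}u$. The choice $\kappa=0$ is the rotational form, and $\gamma$ is the usual grad-div parameter [RM, LM].

We write $L^aL^b$ for $L^a_tL^b_x$. A distributional solution of (1) is *admissible* if locally $u\in L^\infty L^2\cap L^2H^1$ and $p\in L^\infty L^2$, and if for all test functions $\phi\ge0$

$$\iint\big(|\nabla u|^2+\gamma(\operatorname{div}u)^2\big)\phi\le\iint\frac{|u|^2+\varepsilon p^2}2\phi_t+\frac{|u|^2}2\Delta\phi+\big(p-\gamma\operatorname{div}u+\kappa|u|^2\big)u\cdot\nabla\phi.\tag{2}$$

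Smooth solutions satisfy (2) with equality, and that identity is also the starting point of [DS]. Proposition 7 constructs admissible solutions for all $L^2$ data, in every open set, with the no-slip condition. If $u_0^\varepsilon$ and $\sqrt\varepsilon p_0^\varepsilon$ are bounded in $L^2$, these solutions satisfy

$$\|u^\varepsilon\|_{L^\infty L^2}+\sqrt\varepsilon\|p^\varepsilon\|_{L^\infty L^2}+\|\nabla u^\varepsilon\|_{L^2L^2}+\sqrt{\gamma_\varepsilon}\|\operatorname{div}u^\varepsilon\|_{L^2L^2}\le C.\tag{3}$$

Fix a radial mollifier $\eta\ge0$ supported in the unit ball of $\mathbb R^3$, and write $a_\delta=\eta_\delta*a$. Let $\bar u$ be locally a weak solution of the Navier–Stokes equations in the class $L^\infty L^2\cap L^2H^1$. Its energy defect is the distribution

$$D(\phi)=\lim_{\delta\to0}\iint\phi\,(\bar u\cdot\nabla\bar u)_\delta\cdot\bar u_\delta+\tfrac12|\bar u|^2\bar u\cdot\nabla\phi\tag{4}$$

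(see [DR, CLM2]). The solution is *dissipative* if $D\ge0$. If its pressure $\bar p$ is in $L^{3/2}_{\rm loc}$, mollifying the equation gives

$$D(\phi)=\iint\tfrac12|\bar u|^2(\phi_t+\Delta\phi)+\big(\tfrac12|\bar u|^2+\bar p\big)\bar u\cdot\nabla\phi-|\nabla\bar u|^2\phi.\tag{5}$$

In that case dissipative means *suitable* in the sense of Scheffer and of [CKN]. For every dissipative solution, the singular set has zero one-dimensional parabolic Hausdorff measure [W, CLM1].

### 1.2 Previous results

Convergence of Temam's scheme to a weak solution is known in bounded domains [Te], and in $\mathbb R^3$ and exterior domains [DM1, DM2]. I know of two results on suitability for artificial compressibility.

* Donatelli and Spirito [DS, Theorem 1.3] state that limits of Temam's scheme in $\mathbb R^3$ are suitable if $u_0^\varepsilon\in H^1$, $u^\varepsilon_0$ converges strongly in $L^2$, and $\sqrt\varepsilon p_0^\varepsilon\to0$.
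* Berselli and Spirito [BS] prove suitability in bounded domains with Navier slip conditions and divergence-free data bounded in $H^1$. They replace the second equation of (1) by $-\varepsilon\Delta p+\operatorname{div}u=0$, so their scheme has no sound waves. They point out that their pressure estimate needs the slip condition.

Both proofs rest on uniform bounds for $p^\varepsilon$. The bounds used in [DS] (Lemmas 3.3 and 3.4 of the arXiv version) are false. Section 8 gives a counterexample. We therefore use no result of [DS].

### 1.3 New results

Throughout, $\varepsilon\to0$ along a sequence, and $0\le\gamma_\varepsilon\le\varepsilon^{-1/5}$. The pairs $(u^\varepsilon,p^\varepsilon)$ are admissible solutions on $(0,T)\times\Omega$, and $u^\varepsilon\rightharpoonup\bar u$ weakly in $L^2_{\rm loc}$.

**Theorem 1 (arbitrary domains).** *Let $\Omega\subset\mathbb R^3$ be open and $\kappa\in\mathbb R$. Assume (3) on compact subcylinders, and assume $\gamma_\varepsilon/\log^2(1/\varepsilon)\to\infty$. Then $\bar u$ is a dissipative solution of the Navier–Stokes equations. In particular, its singular set has zero one-dimensional parabolic Hausdorff measure.*

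*If $\Omega$ is a bounded smooth domain, $u^\varepsilon\in L^2H^1_0$, and (3) holds on all of $(0,T)\times\Omega$, then $\bar u$ is a suitable weak solution of the no-slip problem.*

The first assertion involves no initial or boundary condition, and no strong convergence of $u^\varepsilon$.

**Theorem 2 (the whole space).** *Let $\Omega=\mathbb R^3$ and assume (3). Then $\bar u$ is a weak solution of the Navier–Stokes equations with $\bar p\in L^{5/3}$, and the following hold.*

*(a) If $\gamma_\varepsilon\to\infty$, however slowly, then $\bar u$ is suitable.*

*(b) If $\kappa=0$, then $\bar u$ is suitable. Here $\gamma_\varepsilon=0$ is allowed.*

*(c) Consider the general case, which includes Temam's scheme. Let $\mu$ be a weak-$*$ limit point of the measures $\|\nabla u^\varepsilon(t)\|_2^2\,dt$, and let $\mathcal A\subset(0,T)$ be its at most countable set of atoms. For $0\le\psi\in C_c^\infty(\mathbb R^3)$ put $e_\psi(t)=\frac12\int|\bar u(t)|^2\psi$. Then $e_\psi$ agrees a.e. with a function of locally bounded variation, and for a.e. $s<t$*

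$$\begin{aligned}e_\psi(t)+\int_s^t\!\!\int|\nabla\bar u|^2\psi\le{}&e_\psi(s)+\int_s^t\!\!\int\tfrac12|\bar u|^2\Delta\psi+\big(\tfrac12|\bar u|^2+\bar p\big)\bar u\cdot\nabla\psi\\&+\sum_{\tau\in\mathcal A\cap(s,t)}\big(e_\psi(\tau+)-e_\psi(\tau-)\big),\end{aligned}$$

*where $e_\psi(\tau\pm)$ are essential limits. Hence $\bar u$ is suitable if and only if none of these jumps is positive. This is the case if $\|\bar u(t)\|_2$ is right-continuous at the points of $\mathcal A$, for the weakly continuous representative of $\bar u$.*

**What is new.** Both theorems drop all three hypotheses of [DS] on the data, and allow ill-prepared data carrying acoustic energy of order one. To my knowledge, Theorem 1 is the first suitability theorem for a hyperbolic artificial compressibility scheme in a domain with boundary. It also covers the no-slip condition, which [BS] does not.

**What is not proved.** For Temam's unmodified scheme I do not exclude positive jumps at the instants in $\mathcal A$. Thus the unconditional conclusion stated in [DS] is obtained here for the schemes in (a) and (b), but not for that scheme. By (c), it can fail only if the kinetic energy of $\bar u$ is discontinuous. No such solution is known to me; see [PG] on energy jumps.

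**Method.** The pressure can be of size $\varepsilon^{-1/2}$, and we never bound the flux $p^\varepsilon u^\varepsilon$. We show instead that $D$ is bounded below by the local work done by the nonlinearity on sound of wavelength at least about $\varepsilon^{1/4}$. A force does nonnegative total work on the sound it generates. Localizing this fact costs a commutator whose kernel is concentrated on a thin spherical shell.

## 2. Reduction to the work done on sound

We drop the index $\varepsilon$ and set

$$c=\varepsilon^{-1/2},\quad\nu=1+\gamma\le2c^{2/5},\quad\theta=\operatorname{div}u,\quad f=-B(u),\quad\ell=\lambda c^{-1/2}.$$

The parameter $\lambda\in(0,1]$ and the test function are fixed while $\varepsilon\to0$, and $\varepsilon$ is taken small in terms of both. Constants $C$ do not depend on $\varepsilon$, $\lambda$, or the frequency $N$ used below. A *cylinder* is a set $\mathcal C=I\times U$ on which (3) holds, with $I$ an open interval and $U$ an open ball. Since $|f|\le C|u||\nabla u|$, interpolation shows that, wherever (3) holds,

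$$f\text{ is bounded in }L^2L^1\cap L^{5/3}L^{15/14}\cap L^{4/3}L^{6/5}.\tag{6}$$

**Lemma 3.** *For compact $K\subset\mathcal C$ and $|y|\le2\ell$, we have $\|p(\cdot,\cdot+y)-p\|_{L^2(K)}\le C_Kc\ell$.*

*Proof.* Take $\zeta\in C_c^\infty(\mathcal C)$ equal to $1$ near $K$, and let $P=\zeta p$. Then $\partial_tP=\zeta_tp-c^2\zeta\theta$ has $L^2$ norm at most $Cc^2$. Also

$$\nabla P=-\partial_t(\zeta u)+p\nabla\zeta+G+\zeta f,\qquad G=\zeta_tu+\zeta\Delta u+\gamma\zeta\nabla\theta.$$

Here $\|p\nabla\zeta\|_{L^2}\le Cc$ and $\|G\|_{L^2H^{-1}}\le C\sqrt\nu$. The term $\zeta f$ is bounded in $L^{4/3}H^{-1}\subset H^{-1/4}_tH^{-1}_x$.

Take the space-time Fourier transform and put $m(\xi)=\min(|\xi|,1/\ell)$. It suffices to prove $\|m\widehat P\|_2\le Cc$. On the region $|\tau|\ge cm$ this follows from the bound for $\partial_tP$.

On the region $|\tau|<cm$ we have $|\tau|\le c|\xi|$ and $|\tau|\le c/\ell$. Moreover $m/|\xi|\le\min(1,2\ell^{-1}\langle\xi\rangle^{-1})$. The formula for $\nabla P$ therefore bounds the norm on this region by

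$$Cc\|\nabla(\zeta u)\|_2+Cc+C\ell^{-1}\big(\sqrt\nu+(c/\ell)^{1/4}\big)\le Cc+C\lambda^{-5/4}c^{7/8}\le Cc.\qquad\square$$

**Proposition 4.** *Let $w=w^\varepsilon$ be bounded in $L^\infty L^2\cap L^2H^1$ on a cylinder $\mathcal C$. Suppose that $\operatorname{curl}w=0$, $\operatorname{div}w=\theta$, and $w\to0$ in $L^2(\mathcal C)$. Then $\bar u$ is a weak Navier–Stokes solution in $\mathcal C$. For $\phi\ge0$ supported in a compact set $K\subset\mathcal C$,*

$$D(\phi)\ge\liminf_{\varepsilon\to0}\iint\phi\,f_\ell\cdot w_\ell-C_K\lambda^2\|\nabla\phi\|_\infty.$$

*Proof.* We may pass to subsequences freely.

*Step 1: scales below $\ell$.* Apply (2) to $\phi_\ell$. The mollified pair $(u_\ell,p_\ell)$ satisfies (2) with equality once $\kappa|u|^2u\cdot\nabla\phi$ is replaced by $\phi f_\ell\cdot u_\ell$. Subtract this identity. The quadratic terms become commutators of the type used in [CET]:

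$$\big((ab)_\ell-a_\ell b_\ell\big)(x)=\tfrac12\iint\eta_\ell(y)\eta_\ell(y')\big(a(x-y)-a(x-y')\big)\big(b(x-y)-b(x-y')\big)\,dy\,dy'.$$

The commutators on the left side of (2) are nonnegative. By Lemma 3 and (3), those of $|u|^2$ and $\varepsilon p^2$ are $O(\ell^2)$ in $L^1(K)$, and that of $\gamma\theta u$ is $O(\sqrt\gamma\,\ell)=o(1)$. That of $pu$ has norm at most $C_Kc\ell^2=C_K\lambda^2$. Therefore

$$\iint\phi f_\ell\cdot u_\ell\le\kappa\iint|u|^2u\cdot\nabla\phi+C_K\lambda^2\|\nabla\phi\|_\infty+o(1).\tag{7}$$

*Step 2: a harmonic correction, as in [W, CLM2].* Let $V=u-w$ and $\pi=\Delta^{-1}\operatorname{div}(1_Uf)$. By (6) and the Hardy–Littlewood–Sobolev inequality, $\pi$ is bounded in $L^{5/3}(\mathcal C)$. The field $\partial_tV-\Delta V+\nabla\pi-f$ has zero curl and zero divergence in $\mathcal C$. Let $h$ be its primitive in time with zero mean over $I$.

Then $\operatorname{curl}h=0$, $\operatorname{div}h=0$, and $h$ is bounded in $L^\infty H^{-2}$. Being harmonic, $h$ is locally bounded in $L^\infty C^k$ for every $k$. The field $v=V-h$ is locally bounded in $L^\infty L^2\cap L^2H^1$, and

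$$u=v+w+h,\qquad\partial_tv-\Delta v+\nabla\pi=f,\qquad\operatorname{div}v=0.\tag{8}$$

By the Aubin–Lions lemma and interpolation, $v\to\bar v$ strongly in $L^3$ and in $L^2H^{1/2}$, locally. The field $z=v+w$ converges to $\bar v$ in the same sense. Also $h\rightharpoonup\bar h$, and $q=\pi+\kappa|h|^2\rightharpoonup\bar q$ in $L^{5/3}_{\rm loc}$. Thus $\bar u=\bar v+\bar h$. Put $\bar\pi=\bar q-\kappa|\bar h|^2$.

The product $(a,b)\mapsto a\,\partial_jb$ is locally continuous from $H^{1/2}\times H^{1/2}$ to $H^{-3}$. Hence

$$B(z)\to B(\bar v)\quad\text{strongly in }L^1H^{-3},\text{ locally}.\tag{9}$$

Now $B(h)=\kappa\nabla|h|^2$, and $B(z+h)-B(h)$ is affine in $h$. So we can pass to the limit in (8):

$$\partial_t\bar v-\Delta\bar v+\nabla\bar\pi=-B(\bar u).\tag{10}$$

Since $\partial_t\bar h$ and $B(\bar u)-\bar u\cdot\nabla\bar u=(\kappa-\frac12)\nabla|\bar u|^2$ are gradients, $\bar u$ is a weak Navier–Stokes solution.

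*Step 3: the limit.* Define

$$\mathcal E(v,\pi)=\iint\tfrac12|v|^2(\phi_t+\Delta\phi)+\pi v\cdot\nabla\phi-|\nabla v|^2\phi,$$

$$\mathcal T(z,h)=\iint\phi B(z+h)\cdot h+\kappa|z+h|^2(z+h)\cdot\nabla\phi.$$

Mollifying (8) gives $-\iint\phi f_\ell\cdot v_\ell=\mathcal E(v_\ell,\pi_\ell)$. Also $\iint\phi f_\ell\cdot h_\ell=\iint\phi f\cdot h+o(1)$. So (7) becomes

$$\iint\phi f_\ell\cdot w_\ell\le\mathcal E(v_\ell,\pi_\ell)+\mathcal T(z,h)+C_K\lambda^2\|\nabla\phi\|_\infty+o(1).\tag{11}$$

For smooth fields $B(u)\cdot u=\kappa\operatorname{div}(|u|^2u)$, and so $\mathcal T(z,h)=-\iint\phi B(z+h)\cdot z$. This identifies the terms of $\mathcal T$ of degree at least two in $h$. By density, for our fields,

$$\mathcal T(z,h)=\mathcal T_1(z,h)-\kappa\iint\phi\,z\cdot\nabla|h|^2,$$

$$\mathcal T_1(z,h)=\iint\phi B(z)\cdot h+\kappa\big(|z|^2(z+h)+2(z\cdot h)z\big)\cdot\nabla\phi.$$

By (9), $\mathcal T_1(z,h)\to\mathcal T_1(\bar v,\bar h)$. The remaining term equals $\kappa\iint|h|^2v\cdot\nabla\phi+o(1)$. By weak lower semicontinuity of the dissipation,

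$$\limsup\big[\mathcal E(v_\ell,\pi_\ell)+\mathcal T(z,h)\big]\le\mathcal E(\bar v,\bar q)+\mathcal T_1(\bar v,\bar h)=\mathcal E(\bar v,\bar\pi)+\mathcal T(\bar v,\bar h).$$

Mollifying (10) shows that the right side is

$$\lim_{\delta\to0}\iint\phi B(\bar u)_\delta\cdot\bar u_\delta+\kappa|\bar u|^2\bar u\cdot\nabla\phi.$$

By (4), this equals $D(\phi)$. Now use (11). $\square$

## 3. Damped sound waves

For dyadic $N$, let $\Delta_N$ be the Littlewood–Paley multiplier $\varphi(\xi/N)$, where $\varphi\ge0$ is radial and supported in $\frac12\le|\xi|\le2$. Put $\Pi_M=\sum_{N\le M}\Delta_N$ and $\mathbb Q=\nabla\Delta^{-1}\operatorname{div}$.

Let $N_1$ be the largest dyadic number not exceeding $c^{5/9}$. Then $\nu N_1\le c/2$ and $N_1\ell\ge\frac12\lambda c^{1/18}$. Since $\eta$ is smooth,

$$\|(1-\Pi_{N_1})\eta_\ell\|_{L^1\cap\dot H^{-1}}=o(c^{-m})\quad\text{for every }m.\tag{12}$$

The operator $L=\partial_t^2-\nu\Delta\partial_t-c^2\Delta$ has a forward fundamental solution $S(t)$. For $|\xi|\le2N_1$ its symbol is

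$$e^{-\nu t|\xi|^2/2}\,\frac{\sin t\sigma}{\sigma},\qquad\sigma=c|\xi|\sqrt{1-\nu^2|\xi|^2/(4c^2)}.$$

Call a family of multipliers $W(t)$, $t\ge0$, an *$N$-wave* if its symbol is $\sum_\pm a_\pm(t,\xi/N)e^{\pm ict|\xi|}$, where $a_\pm(t,\cdot)$ is supported in $\frac12\le|\xi|\le2$ and

$$|\partial_\xi^\alpha a_\pm|\le C_\alpha e^{-\nu N^2t/16}.$$

For $N\le N_1$, both $cN\,S(t)\Delta_N$ and $S'(t)\Delta_N$ are $N$-waves. Indeed, on the annulus $\sigma-c|\xi|$ is $\nu N^2$ times a function of $\xi/N$ with uniformly bounded derivatives. Differentiation thus produces only powers of $\nu N^2t$, and these are absorbed by $e^{-\nu t|\xi|^2/2}\le e^{-\nu N^2t/8}$.

**Lemma 5.** *The kernel of an $N$-wave satisfies, with $r=ct$,*

$$|k(t,x)|\le\frac{CN^3e^{-\nu N^2t/16}}{(1+Nr)\,\big(1+N\big||x|-r\big|\big)^3}.\tag{13}$$

*For $T_0>0$ put $\Lambda=N^2c^{-1}\log(2+cNT_0)$. Then for $0\le\delta<T_0$,*

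$$\|W(\cdot)g\|_{L^2(\delta,T_0;L^\infty)}\le Ce^{-N^2\delta/16}\Lambda^{1/2}\|g\|_2,\tag{14}$$

$$\Big\|\int_0^{T_0}W(s)F(t-s)\,ds\Big\|_{L^2L^\infty}\le C\min\big(\Lambda\|F\|_{L^2L^1},\ (T_0\Lambda)^{1/2}\|F\|_{L^2L^2}\big).\tag{15}$$

Estimate (14) is the endpoint Strichartz estimate with its logarithmic loss; compare [JMR].

*Proof.* For (13), rescale to $N=1$. If $r\le1$ or $||x|-r|\ge r/2$, nonstationary phase gives the factor $(1+||x|-r|)^{-4}$, which suffices. Otherwise $|x|$ is comparable to $r$. Stationary phase then writes the integral over the sphere $|\xi|=\rho$ as $\sum_\pm e^{\pm i\rho|x|}b_\pm(\rho,x)$, with $|\partial_\rho^jb_\pm|\le C_j/|x|$. Three integrations by parts in $\rho$ give (13).

For (14), treat each sign separately. The same argument bounds the kernel of $W(t)W(s)^*$ by $CN^3e^{-N^2\delta/8}(1+cN|t-s|)^{-1}$ for $s,t\ge\delta$. Young's inequality and the $TT^*$ argument give (14).

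The first bound in (15) follows from (13) and Young's inequality. For the second, bound the squared $L^\infty_x$ norm by $T_0\int_0^{T_0}\|W(s)F(t-s)\|_\infty^2\,ds$, integrate in $t$, and use (14). $\square$

## 4. A force does almost nonnegative local work on its own sound

Define

$$K_NF(t)=\int_{-\infty}^tS'(t-s)\,\mathbb Q\Delta_NF(s)\,ds,\qquad\mathcal K=\sum_{1\le N\le N_1}K_N.$$

The space-time symbol of $K_N$ is

$$\frac{i\tau}{c^2|\xi|^2-\tau^2+i\nu\tau|\xi|^2}\,\varphi(\xi/N)\,\frac{\xi\otimes\xi}{|\xi|^2}.$$

The first factor has nonnegative real part. Therefore

$$\iint G\cdot K_NG\ge0\quad\text{for all real }G\in L^2(\mathbb R^4).\tag{16}$$

Let $\chi$ be a real test function, let $J$ be the projection of its support on the time axis, and put $\|\chi\|_*=\|\chi\|_\infty+\|\nabla_x\chi\|_\infty$. Define

$$H_NF(t,x)=\int_{-\infty}^t\!\int\frac{N^2e^{-\nu N^2(t-s)/16}\,|F(s,y)|\;dy\,ds}{\big(1+c(t-s)\big)\big(1+N\big||x-y|-c(t-s)\big|\big)^2},$$

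$$\Sigma(F)=\sum_{1\le N\le N_1}(1+N\ell)^{-2}\|H_NF\|_{L^2(J;L^\infty)}.$$

**Proposition 6.** *For $F\in L^2(\mathbb R;L^1(\mathbb R^3))$ and small $\varepsilon$,*

$$\iint\chi^2F_\ell\cdot\mathcal KF_\ell\ge-C\|\chi\|_*^2\,\|F\|_{L^2L^1}\,\Sigma(F).$$

*Proof.* Let $k$ be the kernel of $S'(t)\mathbb Q\Delta_N$ convolved with $\eta_\ell$. Since $\hat\eta$ is a Schwartz function, $(1+N\ell)^5k$ is the kernel of an $N$-wave. By (16) with $G=(\chi F)_\ell$, the quantity $\iint\chi^2F_\ell\cdot K_NF_\ell$ is at least

$$\int_{s<t}\big[\chi(t,z)^2-\chi(t,x)\chi(s,y)\big]\,\eta_\ell(z-x)\,F(t,x)\cdot k(t-s,z-y)F(s,y)\,dx\,dy\,dz\,ds\,dt.$$

The bracket vanishes for $t\notin J$. Put $r=c(t-s)$ and $d=1+N||z-y|-r|$. For small $\varepsilon$ we have $\|\chi_t\|_\infty\le c\|\chi\|_*$. Since $|z-x|\le\ell$, the bracket is then bounded in absolute value by

$$C\|\chi\|_*^2\min(1,\ell+|z-y|+r)\le C\|\chi\|_*^2\,(1+N\ell)\,d\,\min\Big(1,\frac{1+Nr}N\Big).$$

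By (13), its product with $|k|$ is at most

$$C\|\chi\|_*^2\,\frac{N^2e^{-\nu N^2(t-s)/16}}{(1+N\ell)^4(1+r)\,d^2}.$$

Finally, $1+N||x-y|-r|\le(1+N\ell)d$. Integrate in $z$, apply Hölder's inequality in $(t,x)$, and sum over $N$. $\square$

We use Propositions 4 and 6 together as follows. Suppose $w$ is as in Proposition 4, $F$ is bounded in $L^2L^1$, $\operatorname{supp}\chi\subset K$, and

$$\iint\chi^2\big(f_\ell\cdot w_\ell-F_\ell\cdot\mathcal KF_\ell\big)\to0.\tag{17}$$

Then

$$D(\chi^2)\ge-C_K\|\chi\|_*^2\Big(\lambda^2+\limsup_{\varepsilon\to0}\Sigma(F)\Big).\tag{18}$$

If this holds with $\Sigma(F)\to0$ for all $\lambda$ and $\chi$, then $D(\chi^2)\ge0$ for all $\chi$, and hence $D\ge0$. Indeed, if $\phi\ge0$ and the test function $\beta$ equals $1$ near $\operatorname{supp}\phi$, then for each $\delta>0$

$$\phi+\delta\beta^2=\big(\beta\sqrt{\phi+\delta}\big)^2.\tag{19}$$

Young's inequality in time, together with $1+ct\ge\sqrt{ct}$, gives

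$$\|H_NF\|_{L^2L^\infty}\le\frac{CN}{\sqrt{c\nu}}\|F\|_{L^2L^1},\qquad\|H_NF\|_{L^2L^\infty}\le CN\|F\|_{L^1L^1}.\tag{20}$$

Also $\sum_N(N\ell)^\alpha(1+N\ell)^{-2}\le C_\alpha$ for $0<\alpha<2$. Therefore

$$\Sigma(F)\le C\lambda^{-1}\nu^{-1/2}\|F\|_{L^2L^1},\qquad\Sigma(F)\le C\ell^{-1}\|F\|_{L^1L^1}.\tag{21}$$

## 5. Proof of Theorem 1

Fix a cylinder $\mathcal C\Subset(0,T)\times\Omega$ and $\zeta\in C_c^\infty((0,T)\times\Omega)$ equal to $1$ on $\mathcal C$. Put

$$w=\nabla\Delta^{-1}(\zeta\theta),\qquad F=\zeta f.$$

Since $\zeta\theta=\operatorname{div}(\zeta u)-u\cdot\nabla\zeta$, the field $w$ is bounded in $L^\infty L^2$. Moreover

$$\|w\|_{L^2L^6}\le C\|\nabla w\|_{L^2L^2}\le C\gamma^{-1/2}\to0.$$

So Proposition 4 applies. By (21), $\Sigma(F)\to0$. It remains to prove (17).

By (12), $((1-\Pi_{N_1})w)_\ell\to0$ in $L^2L^\infty$. By Bernstein's inequality, $\Pi_{1/2}w\to0$ in $L^2L^\infty$. Since $f_\ell=F_\ell$ on $\operatorname{supp}\chi$ and $F$ is bounded in $L^2L^1$, it suffices to show

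$$\sum_{1\le N\le N_1}\|\Delta_Nw-K_NF\|_{L^2L^\infty(\mathcal C)}\to0.\tag{22}$$

Equation (1) implies $L\theta=\partial_t\operatorname{div}f$. By the Leibniz rule,

$$L(\zeta\theta)=\partial_t\operatorname{div}F+R,$$

where $R$ is a fixed finite linear combination of terms of two kinds:

1. $\partial_tG$, $\partial_jG$ and $G$, where $G$ is a component of $f$ times a derivative of $\zeta$.
2. $\partial_tg$, $g$, $c^2\partial_jg$, $c^2g$, $\nu\partial_t\partial_jg$, $\nu\partial_tg$, $\nu\partial_j^2g$, $\nu\partial_jg$ and $\nu g$, where $g$ is $\theta$ times a derivative of $\zeta$.

We have $\|G\|_{L^2L^1}\le C$ and $\|g\|_{L^2L^2}\le C\gamma^{-1/2}$. With $*$ denoting forward convolution in time,

$$\Delta_Nw-K_NF=\nabla\Delta^{-1}\Delta_NS*R.$$

The operator $\nabla\Delta^{-1}\Delta_NS$ is $(cN^2)^{-1}$ times an $N$-wave. One time derivative costs a factor $cN$, and each space derivative costs $N$. Since $N\ge1$ and $\nu N\le c$, the two kinds of terms contribute $N^{-1}W*G$ and $cN^{-1}W*g$ respectively, where $W$ denotes an $N$-wave.

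*First kind.* By (15) with $T_0=T$, the total contribution to (22) is at most $CN_1c^{-1}\log c\to0$.

*Second kind.* Let $R_0=2+2\operatorname{diam}(\operatorname{supp}\zeta)$, and split the convolution at the time lag $R_0/c$. For shorter lags use (15) with $T_0=R_0/c$. This gives

$$\frac cN\cdot C\frac Nc\sqrt{\log(2+R_0N)}\,\|g_N\|_{L^2L^2}\le C\sqrt{\log c}\,\|g_N\|_{L^2L^2},$$

where $g_N$ is the Fourier restriction of $g$ to $N/2\le|\xi|\le2N$. There are $O(\log c)$ values of $N$. By the Cauchy–Schwarz inequality, the sum is at most $C\gamma^{-1/2}\log c$, which tends to zero by hypothesis.

For lags $s>R_0/c$, the relevant points satisfy $|x-y|\le cs/2$. So (13) bounds the kernel by $CN^{-1}(cs)^{-4}$. These lags contribute at most $CN^{-2}\|g\|_{L^2L^1}\le CN^{-2}\gamma^{-1/2}$, and the sum over $N$ tends to zero.

This proves (22), so $D\ge0$. Partial regularity follows from [W, CLM1].

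Finally, let $\Omega$ be a bounded smooth domain with the no-slip condition, and let $\mathbb P$ be its Leray projector. The Poincaré inequality gives $\|u-\mathbb Pu\|_{L^2L^2}\le C\|\theta\|_{L^2L^2}\to0$. By the Aubin–Lions lemma, $\mathbb Pu$ is precompact in $L^2L^2$. So $u\to\bar u$ strongly, and $\bar u$ is a weak solution of the no-slip problem. Such a solution has a pressure in $L^{5/3}_{\rm loc}$ [SW]. Hence $\bar u$ is suitable by (5). $\square$

## 6. Proof of Theorem 2

Put $w=\mathbb Qu$, and extend $f$ by zero outside $(0,T)$. By (1) and (3), $u$ and $p$ have weak traces at $t=0$, with $\|u_0\|_2+\|p_0/c\|_2\le C$. The equations

$$\partial_tw-\nu\Delta w+\nabla p=\mathbb Qf,\qquad\partial_t\nabla p=-c^2\Delta w$$

give, for $N\le N_1$,

$$\Delta_Nw(t)=S'(t)\Delta_N\mathbb Qu_0-S(t)\Delta_N\nabla p_0+K_Nf(t).\tag{23}$$

Fix $\delta>0$. By (14), the first two terms have norm at most $CNe^{-N^2\delta/16}(c^{-1}\log c)^{1/2}$ in $L^2(\delta,T;L^\infty)$. The sum of these bounds over $N\le N_1$ tends to zero. By (15),

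$$\|K_Nf\|_{L^2(0,T;L^\infty)}\le CN^2c^{-1}\log c.\tag{24}$$

Thus $\Pi_Mw\to0$ in $L^2(\delta,T;L^\infty)$ for every fixed $M$. Also $\|(1-\Pi_M)w\|_{L^2L^2}\le C/M$. So Proposition 4 applies on $(\delta,T)\times U$ for every ball $U$. In particular, $\bar u$ is a weak solution in $\mathbb R^3$, with the usual pressure $\bar p=-\Delta^{-1}\partial_i\partial_j(\bar u_i\bar u_j)\in L^{5/3}$.

The same bounds and (12) give $w_\ell-\mathcal Kf_\ell\to0$ in $L^2(\delta,T;L^\infty)$. Hence (17) and (18) hold with $F=f$.

### Part (a)

If $\nu\to\infty$, then $\Sigma(f)\to0$ by (21). $\square$

### Part (b)

Here $f=-\omega\times u$, where $\omega=\operatorname{curl}u$. The point is that the vorticity changes little while a sound front passes. Let $M=8N_1$ and $\varpi=\Pi_M\omega$, and write $f=f_1+f_2+f_3$ with

$$f_1=-\varpi\times u,\qquad f_2=-(\omega-\varpi)\times(1-\Pi_{M/4})u,\qquad f_3=-(\omega-\varpi)\times\Pi_{M/4}u.$$

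Each piece is bounded in $L^2L^1$.

The spectrum of $f_3$ lies in $|\xi|\ge4N_1$. So $\mathcal Kf_3=0$, and $\|(f_3)_\ell\|_{L^2L^1}=o(c^{-m})$ for every $m$ by (12). In view of (24), condition (17) also holds with $F=f_1+f_2$.

We have $\|f_2\|_{L^1L^1}\le C/M$. So (21) gives $\Sigma(f_2)\le C/(M\ell)\to0$.

It remains to treat $f_1$. The vorticity equation $\partial_t\omega=\Delta\omega+\operatorname{curl}f$ and Bernstein's inequality give

$$\|\partial_t\varpi\|_{L^2(0,T;L^2)}\le CM^{5/2}.$$

Apply the Cauchy–Schwarz inequality in $(s,y)$ to the definition of $H_N$. Use the bound for $u$ in $L^\infty L^2$, and

$$\int\big(1+N\big||x-y|-c(t-s)\big|\big)^{-4}ds\le\frac C{cN}.$$

For $t\in J$ and $N\ge1$ this gives

$$\begin{aligned}|H_Nf_1(t,x)|^2&\le\frac{CN}c\int\sup_{0<s<t}e^{-N^2(t-s)/16}|\varpi(s,y)|^2\,dy\\&\le\frac{C_JN}c\int_0^te^{-N^2(t-s)/16}\big(N^2\|\varpi\|_2^2+\|\varpi\|_2\|\partial_s\varpi\|_2\big)\,ds.\end{aligned}$$

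The last step uses $\sup_{(0,t)}|b|\le t^{-1}\int_0^t|b|+\int_0^t|b'|$. Integrating in $t$, we get

$$\|H_Nf_1\|_{L^2(J;L^\infty)}^2\le\frac{C_JM^{5/2}}{cN}.$$

Take a geometric mean with the first bound in (20):

$$\|H_Nf_1\|_{L^2(J;L^\infty)}\le C_J\Big(\frac N{\sqrt c}\Big)^{1/3}\Big(\frac{M^{5/2}}{cN}\Big)^{1/3}\le C_Jc^{-1/27}.$$

Thus $\Sigma(f_1)\le C_Jc^{-1/27}\log c\to0$, and (18) gives $D\ge0$. $\square$

### Part (c)

Let $g(t)=\|\nabla u(t)\|_2$, and pass to a subsequence along which $g^2dt\rightharpoonup\mu$. Integration along outgoing rays gives

$$\int_{|y-x|=R}|u|^2\,dS\le2\|u\|_2\|\nabla u\|_2\quad\text{for all }x\text{ and }R.$$

Hence, by the Cauchy–Schwarz inequality, for every $r\ge0$,

$$\int\frac{|f(s,y)|\,dy}{(1+N||x-y|-r|)^2}\le Cg(s)\Big(\int\frac{|u(s,y)|^2\,dy}{(1+N||x-y|-r|)^4}\Big)^{1/2}\le CN^{-1/2}g(s)^{3/2}.$$

Put $G_N(t)=\int_0^tN^2e^{-N^2(t-s)/16}g(s)^2\,ds$, so that $\int_0^T G_N\,dt\le C$. Jensen's inequality gives $H_Nf\le CN^{-1/2}G_N^{3/4}$. Therefore, for $N\ge c^{1/4}$,

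$$\|H_Nf\|_{L^2(J;L^\infty)}\le C\sup_J\big(N^{-2}G_N\big)^{1/4}\le CA_\varepsilon^{1/4},$$

where

$$A_\varepsilon=\sup_{t\in J}\int_0^te^{-\sqrt c\,(t-s)/16}g(s)^2\,ds.$$

We claim that $\limsup A_\varepsilon\le a(J):=\sup_{t\in J}\mu(\{t\})$. Indeed, along a subsequence the maximizing times converge to some $t\in J$. Then $A_\varepsilon\le\int_{t-\rho}^{t+\rho}g^2+o(1)$ for every small $\rho>0$, and the claim follows.

By (20), the frequencies $N<c^{1/4}$ contribute $O(c^{-1/4})$ to $\Sigma(f)$. For the others, a geometric mean with (20) gives $\|H_Nf\|_{L^2(J;L^\infty)}\le C(N\ell/\lambda)^{1/2}A_\varepsilon^{1/8}$. So (18) yields

$$D(\chi^2)\ge-C_K\|\chi\|_*^2\big(\lambda^2+\lambda^{-1/2}a(J)^{1/8}\big).\tag{25}$$

No time derivative of $\chi$ appears on the right.

Let $\psi$ be the square of a test function of $x$, and set $D_\psi(\beta)=D(\beta(t)\psi(x))$. Fix an interval $I\Subset(0,T)$. By (25) and (19), for every open $O\subset I$ and every $0\le\beta\in C_c^\infty(O)$,

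$$D_\psi(\beta)\ge-C_{I,\psi}\|\beta\|_\infty\big(\lambda^2+\lambda^{-1/2}a(O)^{1/8}\big).\tag{26}$$

Apply this also to $\beta_0-\beta$, where $0\le\beta\le1$ and $\beta_0$ is a fixed cutoff equal to $1$ on $\operatorname{supp}\beta$. This bounds $D_\psi(\beta)$ from above. Thus $D_\psi$ is a signed Radon measure on $(0,T)$.

Let $Z\subset I\setminus\mathcal A$ be compact. In (26), let $O$ shrink to $Z$, with $1_Z\le\beta\le1_O$. Then $a(O)\to0$, because only finitely many atoms of $\mu$ exceed any given positive level. So $D_\psi(Z)\ge-C\lambda^2$ for every $\lambda$. Therefore

$$D_\psi\text{ is a Radon measure that is nonnegative outside }\mathcal A.\tag{27}$$

By (19) and linearity, (27) holds for every $0\le\psi\in C_c^\infty(\mathbb R^3)$.

By (5), $D_\psi+e_\psi'$ is an integrable function of time. So $e_\psi$ agrees a.e. with a function of locally bounded variation, and $D_\psi(\{\tau\})=e_\psi(\tau-)-e_\psi(\tau+)$. The inequality in (c) is now the statement $D_\psi((s,t)\setminus\mathcal A)\ge0$.

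Sums of products $\beta(t)\psi(x)$ with nonnegative factors are dense among nonnegative test functions. So $D\ge0$ exactly when all the atoms $D_\psi(\{\tau\})$, $\tau\in\mathcal A$, are nonnegative.

Finally, suppose $\|\bar u(t)\|_2$ is right-continuous at $\tau$. Then the weakly continuous function $\bar u$ is strongly right-continuous there. Weak lower semicontinuity gives $e_\psi(\tau+)=e_\psi(\tau)\le e_\psi(\tau-)$. $\square$

## 7. Existence of admissible solutions

**Proposition 7.** *Let $\Omega\subset\mathbb R^3$ be open, $\varepsilon>0$, $\gamma\ge0$, and $u_0,p_0\in L^2(\Omega)$. Then (1) has an admissible solution with these data such that $u\in L^2H_0^1$ and*

$$\|u(t)\|_2^2+\varepsilon\|p(t)\|_2^2+2\int_0^t\big(\|\nabla u\|_2^2+\gamma\|\operatorname{div}u\|_2^2\big)\le\|u_0\|_2^2+\varepsilon\|p_0\|_2^2.\tag{28}$$

*Proof.* Extend $u$ by zero, let $a=u_\delta$, and replace $B(u)$ by

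$$B^\delta(u)=(\operatorname{curl}a)\times u+\kappa\big(\nabla(a\cdot u)+a\operatorname{div}u\big).$$

Then $B^\delta(u)\cdot u=\kappa\operatorname{div}((a\cdot u)u)$ and $\|B^\delta(u)\|_2\le C_\delta\|u\|_2\|u\|_{H^1}$. The Galerkin method gives a solution with $\partial_tu\in L^2H^{-1}$ and $\partial_tp\in L^2L^2$. We may therefore test with $(u,p)$ and with $(\phi u,\phi p)$. This gives (28), and it gives (2) with $a\cdot u$ in place of $|u|^2$ in the cubic term.

Let $\delta\to0$ with $\varepsilon$ fixed. By the Aubin–Lions lemma, a subsequence of the velocities converges strongly in $L^3_{\rm loc}$. This suffices for the equations, and for every term of (2) except $\varepsilon p^2\phi_t$.

For that term we use a version of the effective viscous flux [Li]. Put $b=1/(\nu\varepsilon)$. The divergence of the momentum equation reads

$$\Delta(\partial_tp+bp)=-b\operatorname{div}\big(B^\delta(u)+\partial_tu\big).$$

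So $\tilde p=p-e^{-bt}p_0$ satisfies

$$\Delta\tilde p=-b\operatorname{div}\int_0^te^{-b(t-s)}\big(B^\delta(u)+\partial_su\big)\,ds.$$

The integral is bounded in $L^\infty L^{3/2}_{\rm loc}$, because $B^\delta(u)$ is bounded in $L^1L^{3/2}$ and the second term can be integrated by parts. By interior elliptic regularity, $\tilde p$ is bounded in $L^\infty W^{1,3/2}_{\rm loc}$. Also $\partial_t\tilde p$ is bounded in $L^2L^2$. Hence the pressures are precompact in $L^2_{\rm loc}$, and (2) passes to the limit. $\square$

## 8. The uniform estimates of [DS] fail

Lemmas 3.3 and 3.4 of the arXiv version of [DS] concern Temam's scheme. With $s=1$ and $r=\frac12$, they assert that $\partial_tu^\varepsilon$ and $\nabla p^\varepsilon$ are bounded in $H^{-1/2}(0,T;\dot H^{-1})$. The proof takes the imaginary part of the energy identity in Fourier variables and omits the coupling between pressure and velocity. That coupling is $2i\operatorname{Re}(\hat p\,\overline{\xi\cdot\hat u})$, which does not cancel in the imaginary part.

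Here is a counterexample to the bounds themselves. Let $G\ne0$ be a real Schwartz function with spectrum in $1\le|\xi|\le2$. Take

$$u_0^\varepsilon=\alpha\nabla G,\qquad p_0^\varepsilon=0,\qquad\alpha=c^{-1/4}.$$

These data tend to zero in $H^1$, so they satisfy all the hypotheses of [DS]. For any weak solution satisfying (28), we have $\|f\|_{L^2L^1}\le C\alpha^2$. By (23), the part of $\mathbb Qu$ with frequencies in $1\le|\xi|\le2$ equals

$$\alpha\,e^{t\Delta/2}\cos(ct|\nabla|)\nabla G+O(\alpha/c+\alpha^2)\quad\text{in }L^\infty L^2.$$

Let $\Phi=\beta(t)\sin(ct|\nabla|)\nabla G$, where $0\le\beta\in C_c^\infty(0,T)$ and $\beta\ne0$. Then $\|\Phi\|_{H^{1/2}\dot H^1}\le Cc^{1/2}$. On the other hand, for small $\varepsilon$,

$$|\langle\partial_tu,\Phi\rangle|=|\langle u,\partial_t\Phi\rangle|\ge c\alpha/C,\qquad\langle\nabla p,\Phi\rangle=-\langle\partial_tu,\Phi\rangle+O(\alpha).$$

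So both norms are at least $c^{1/4}/C=\varepsilon^{-1/8}/C$, which is unbounded.
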